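\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GTp}{\mathbb{GT}^+}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\FF}[2]{{}_4F_3\left[\genfrac..{0pt}{}{#1}{#2};1\right]}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary derivation of the hypergeometric kernel for BC type $z$-measures}
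\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca proved that the BC type $z$-measures define determinantal point processes on $\R_{>0}\setminus\{1\}$, governed by the hypergeometric kernel. We give a short proof of this theorem for all admissible parameters. The only asymptotic analysis required is the termwise limit of two terminating series, which gives the kernel off the diagonal. The diagonal is then recovered from a rank-one identity, which raises the parameter $b$, and from a first moment, which shows that the process becomes empty as $b$ grows. No Riemann-Hilbert problem is solved, and the cases of small parameters need no separate analytic continuation argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Harmonic analysis on big groups produces probability measures on infinite-dimensional spaces, and such measures are best described through the correlation functions of associated point processes. Borodin and Olshanski \cite{BO1} carried this out for the infinite-dimensional unitary group and found a determinantal process whose kernel is built from the Gauss hypergeometric function. For the orthogonal and symplectic groups the relevant measures are the \textit{BC type $z$-measures}. Their finite levels were studied in \cite[Sec. 8]{BO2}, their coherence was established in \cite{OlOs, C1}, and their correlation functions were computed by Cuenca \cite{C2}. The purpose of this paper is to give a simpler proof of Cuenca's theorem.

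\subsection*{BC type $z$-measures}

The $z$-measure of level $N$ depends on four parameters $z,z',a,b$. It is an $N$-particle orthogonal polynomial ensemble on the sites $x=0,1,2,\ldots$ of a quadratic lattice. For large $N$, nearly all sites $x<N$ are occupied and nearly all sites $x\geq N$ are vacant. One therefore records the holes among the former and the particles among the latter. In the coordinate $(x/N)^2$, the resulting process $\LL^{(N)}$ approximates a point process $\PP=\PP_{z,z',a,b}$ on $\X=\R_{>0}\setminus\{1\}$, which encodes the spectral $z$-measure.

\subsection*{The main theorem}

For $a\geq b\geq-1/2$ and every admissible pair $(z,z')$, the process $\PP$ is determinantal, with kernel
\[
K^{\PP}(\xi,\eta)=\sgn(\xi-1)\,\frac{A(\xi)B(\eta)-B(\xi)A(\eta)}{\xi-\eta},
\]
where $A,B$ are explicit hypergeometric functions. Theorem \ref{main} gives these functions, as well as the block form in which the result is stated in \cite[Thm. 8.1]{C2}. The form above remains regular when $z+z'+b=0$ or $z-z'\in\Z$, where the block form has to be understood by continuation.

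\subsection*{The method}

The difficulty lies on the diagonal. At a site $x<N$, the probability of a hole is $1$ minus a diagonal value of the Christoffel-Darboux kernel. The two terms cancel up to $O(1/N)$, so leading-order asymptotics of the polynomials do not directly determine the difference.

The proof in \cite{C2}, the only one known to us, follows \cite{BO1} and expresses the kernel of $\LL^{(N)}$ through the solution of a discrete Riemann-Hilbert problem. Half of that solution consists of non-terminating $_4F_3$ series. They are identified with the help of the three-term relations of \cite{Mi} and then estimated in a complex domain. Further continuation arguments remove restrictions on the parameters.

We work only with values of polynomials at lattice points, and proceed in three steps.
\begin{enumerate}
\item One application of Whipple's transformation on each side of $x=N$ turns the polynomials into sums that converge termwise to Gauss series. This gives the kernel off the diagonal.
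\item Multiplying the weight by a linear factor replaces $(N,a,b)$ by $(N-1,a+1,b+1)$ and, up to conjugation, changes the kernel by a term of rank one. This term converges on the diagonal too. So the error on the diagonal is asymptotically unchanged when $b$ is replaced by $b+m$.
\item An exact first moment shows that, after this replacement, the expected number of points in a compact subset of $\X$ is $O(1/m)$. As $m$ is arbitrary, the error on the diagonal tends to zero in $L^1$, and this is enough.
\end{enumerate}
The identity in step (2) also yields a Christoffel-Darboux formula that needs no polynomial of degree $N$ for the original weight. That polynomial may fail to exist, and avoiding it lets us treat all parameters at once.

\subsection*{Relation to earlier work}

We use no result of \cite{C2}. Apart from textbook material, our inputs are the coherence of the $z$-measures and the Okounkov-Olshanski description of the boundary \cite{OkOl}, which are also what is needed to define $\PP$.

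The approximation of $\PP$ by particles and holes is the scheme of \cite{BO1, C2}. The polynomials are those of Wilson \cite{W} and Neretin \cite{Ne}, brought to this problem in \cite{BO2}. We rederive their orthogonality by Wilson's device of absorbing factors into the weight. The first of the two expansions in Lemma \ref{twoforms} is used in \cite[Sec. 8.2]{C2}.

Rank-one relations between Christoffel-Darboux kernels belong to the classical theory of the Christoffel transform. A version of our identity \eqref{rankone} appears in the work of Nazarov, Nikitin and Selemenchuk \cite{NNS}, who use it to transfer local limits from one ensemble to another. Bufetov \cite[Sec. 4.2]{Bu} uses a similar recurrence to carry the convergence of Jacobi kernels from larger to smaller values of a parameter. What we add is the combination of steps (2) and (3), which deduces the diagonal limit from the off-diagonal one.

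\subsection*{Organization of the paper}

Section \ref{sec:not} fixes notation and Section \ref{sec:z} defines the $z$-measures of level $N$. Section \ref{sec:poly} treats the polynomials, and Section \ref{sec:ker} contains the rank-one identity and the first moment. The process $\PP$ is defined in Section \ref{sec:P}. The main theorem is stated and proved in Section \ref{sec:main}. The appendix converts our formula for the kernel into block form.

\section{Notation and Terminology}\label{sec:not}

\begin{itemize}
\item We fix real numbers $a\geq b\geq-1/2$ and write
\[
\epsilon=\frac{a+b+1}{2},\qquad \Sigma=z+z'+b,\qquad \hx=(x+\epsilon)^2\quad (x\in\Zp=\{0,1,2,\ldots\}).
\]
In particular $\hz=\epsilon^2$. As usual, $(c)_k=c(c+1)\cdots(c+k-1)$ and $F={}_2F_1$.

\item We use two sequences of monic polynomials, of degrees $k$ and $j$:
\[
\phi_k(u)=\prod_{i=0}^{k-1}\big(u-\widehat{i}\,\big),\qquad
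\chi_j(u)=\prod_{i=0}^{j-1}\big(u-(a+1+i-\epsilon)^2\big).
\]
Their values on the lattice are $\phi_k(\hx)=(x-k+1)_k(x+2\epsilon)_k$ and $\chi_j(\hx)=(x+a+1)_j(x+b+1-j)_j$.

\item We use two signs. For $x\geq N$ we put $\sigma_N(x)=\tau_N(x)=1$. For $x<N$ we put $\sigma_N(x)=-1$ and $\tau_N(x)=(-1)^{N-1-x}$.

\item \textit{Dougall's sum} \cite[4.4(1)]{B} states that, for $\Re(1+c-c_1-c_2-c_3)>0$,
\begin{equation}\label{dougall}
\sum_{x\geq0}\frac{c+2x}{c}\,\frac{(c)_x}{x!}\prod_{i=1}^3\frac{(c_i)_x}{(1+c-c_i)_x}
=\frac{\Gamma(1+c-c_1-c_2-c_3)\prod_i\Gamma(1+c-c_i)}{\Gamma(1+c)\prod_{i<j}\Gamma(1+c-c_i-c_j)}.
\end{equation}

\item \textit{Whipple's transformation} \cite[7.2(1)]{B} states that, for $n\in\Zp$ and $d_1+d_2+d_3=c_1+c_2+c_3-n+1$,
\begin{equation}\label{whipple}
\FF{-n,\ c_1,\ c_2,\ c_3}{d_1,\ d_2,\ d_3}
=\frac{(d_2-c_1)_n(d_3-c_1)_n}{(d_2)_n(d_3)_n}\,
\FF{-n,\ c_1,\ d_1-c_2,\ d_1-c_3}{d_1,\ 1-n+c_1-d_2,\ 1-n+c_1-d_3}.
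\end{equation}
Both series are sums of $n+1$ terms, and the identity holds whenever no denominator in them vanishes.
\end{itemize}

\section{BC type $z$-measures}\label{sec:z}

\begin{df}
A pair $(z,z')\in\C^2$ is \textit{admissible} if $\Sigma>-1$ and one of the following holds:
\begin{itemize}
\item $z'=\overline z\notin\R$;
\item $n<z,z'<n+1$ for some $n\in\Z$;
\item one of $z,z'$ is a positive integer $n$ and the other exceeds $n-1$.
\end{itemize}
\end{df}

In \cite{C2} a further condition is placed on $(z+2\epsilon,z'+2\epsilon)$; we shall not need it. Admissibility is preserved by each of the substitutions $(z,z')\mapsto(z+1,z'+1)$ and $(a,b)\mapsto(a+1,b+1)$. For $x\in\Zp$ define
\begin{multline}\label{weight}
w_N(x)=w_N(x\,|\,z,z',a,b)=\frac{(2x+2\epsilon)\,\Gamma(x+2\epsilon)\,\Gamma(x+a+1)}{x!\,\Gamma(x+b+1)}\\
\times\frac1{\Gamma(z+N-x)\,\Gamma(z'+N-x)\,\Gamma(z+N+x+2\epsilon)\,\Gamma(z'+N+x+2\epsilon)},
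\end{multline}
where $2\epsilon\,\Gamma(2\epsilon)$ is read as $\Gamma(1+2\epsilon)$. This is twice the weight of \cite{C2}.

Let $(z,z')$ be admissible and $N\geq1$. In each of the three cases, $1/(\Gamma(z+k)\Gamma(z'+k))$ is nonnegative for $k\in\Z$ and positive for $k\geq0$. If $z,z'$ are real, they have the same sign, and $z+b>-1$: this is clear when they are positive, and follows from $z+b=\Sigma-z'$ when they are negative. Likewise $z'+b>-1$. So the last two arguments in \eqref{weight} are positive or complex conjugate. Hence $w_N\geq0$, and $w_N(x)>0$ for $x\leq N$. For the same reasons $zz'>0$ and
\begin{equation}\label{kappa}
\kappa:=\frac{\Gamma(z+1)\Gamma(z'+1)\Gamma(z+b+1)\Gamma(z'+b+1)}{\Gamma(\Sigma+1)\Gamma(\Sigma+2)}>0.
\end{equation}
The reflection formula and the estimate
\begin{equation}\label{gamma}
\Gamma(y+c)\sim y^c\,\Gamma(y),\qquad y\to+\infty,
\end{equation}
give $w_N(x)=O(x^{1-2\Sigma-4N})$ as $x\to\infty$. Thus $\sum_x\hx^kw_N(x)$ is finite for $k\leq2N-2$, and also for $k=2N-1$ when $\Sigma>0$.

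Let $\GTp_N$ be the set of partitions $\lambda$ with at most $N$ parts, and put $l_i=\lambda_i+N-i$.

\begin{df}
The \textit{$z$-measure of level $N$} is the probability measure on $\GTp_N$ given by
\[
P_N(\lambda)=\mathrm{const}\cdot\prod_{1\leq i<j\leq N}\big(\widehat{l}_i-\widehat{l}_j\big)^2\prod_{i=1}^Nw_N(l_i).
\]
It defines two random subsets of $\Zp$, namely $\OO^{(N)}=\{l_1,\ldots,l_N\}$ and $\LL^{(N)}=\OO^{(N)}\,\triangle\,\{0,\ldots,N-1\}$.
\end{df}

Let $d$ be the number of diagonal boxes of $\lambda$ and $\lambda'$ the transposed partition. By \cite[I.(1.7)]{Ma},
\begin{equation}\label{frob}
\LL^{(N)}=\{N+\lambda_i-i\}_{i\leq d}\ \sqcup\ \{N-1-\lambda_i'+i\}_{i\leq d}.
\end{equation}
In particular, $\LL^{(N)}$ has as many points in $\{x\geq N\}$ as in $\{x<N\}$.

\section{Wilson-Neretin polynomials}\label{sec:poly}

In this section $(z,z')$ is admissible and $\Sigma>0$. We write $\langle f,g\rangle=\sum_xf(\hx)g(\hx)w_n(x)$, and define the monic polynomial
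\begin{equation}\label{poly}
\p_n(u)=\p_n(u\,|\,z,z',a,b)=\sum_{m=0}^n(-1)^m\binom nm\frac{(z)_m(z')_m(a+n-m+1)_m}{(\Sigma)_m}\,\phi_{n-m}(u).
\end{equation}

\begin{prop}\label{orth}
With respect to the weight $w_n$, the polynomial $\p_n$ is orthogonal to all polynomials of lower degree. If $\Sigma>1$, then
\begin{equation}\label{norm}
\langle\p_n,\p_n\rangle=\frac{\Gamma(\Sigma-1)\Gamma(\Sigma)}{\Gamma(z)\Gamma(z')\Gamma(z+b)\Gamma(z'+b)}\cdot\frac{n!\,\Gamma(n+a+1)}{\Gamma(n+\Sigma)\Gamma(n+\Sigma+a)}.
\end{equation}
\end{prop}

\begin{proof}
Dougall's sum with $(c;c_1,c_2,c_3)=(2\epsilon;\,a+1,\,1-z-n,\,1-z'-n)$ reads
\[
\sum_{x\geq0}w_n(x)=\frac{\Gamma(a+1)\Gamma(\Sigma+2n-1)}{\Gamma(z+n)\Gamma(z'+n)\Gamma(z+b+n)\Gamma(z'+b+n)\Gamma(\Sigma+a+2n)}.
\]
By continuity this holds whenever $a>-1$, $\epsilon\geq0$ and $\Sigma+2n>1$, with no other restriction on $b$. From \eqref{weight} we have $\chi_j(\hx)w_n(x)=w_n(x\,|\,z,z',a+j,b-j)$ and
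\begin{equation}\label{shift}
\phi_k(\hx)\,w_n(x)=w_{n-k}(x-k\,|\,z,z',a+k,b+k),\qquad x\geq k,
\end{equation}
while $\phi_k(\hx)=0$ for $x<k$. Therefore, for $j<n$, and for $j=n$ if $\Sigma>1$,
\[
\langle\phi_{n-m},\chi_j\rangle=\frac{\Gamma(a+n-m+j+1)\,\Gamma(\Sigma+m+n-j-1)}{\Gamma(z+m)\Gamma(z'+m)\Gamma(z+b+n-j)\Gamma(z'+b+n-j)\Gamma(\Sigma+a+2n)}.
\]
Inserting this into \eqref{poly} gives
\begin{multline*}
\langle\p_n,\chi_j\rangle=\frac{\Gamma(a+n+1)\Gamma(\Sigma)}{\Gamma(z)\Gamma(z')\Gamma(z+b+n-j)\Gamma(z'+b+n-j)\Gamma(\Sigma+a+2n)}\\
\times\sum_{m=0}^n(-1)^m\binom nm(a+n-m+1)_j\,\frac{\Gamma(\Sigma+m+n-j-1)}{\Gamma(\Sigma+m)}.
\end{multline*}
For $j<n$, the sum is the $n$-th difference of a polynomial in $m$ of degree $n-1$, so it vanishes. For $j=n$ we use the partial fraction expansion
\[
\sum_{m=0}^n(-1)^m\binom nm\frac{g(m)}{m+c}=\frac{n!\,g(-c)}{(c)_{n+1}},\qquad\deg g\leq n,
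\]
with $c=\Sigma-1$. The sum equals $n!\,(\Sigma+a+n)_n/(\Sigma-1)_{n+1}$, and \eqref{norm} follows because $\langle\p_n,\p_n\rangle=\langle\p_n,\chi_n\rangle$.
\end{proof}

\begin{lem}\label{twoforms}
Let $x\in\Zp$ and $|x-n|>|z|+|z'|+1$. If $x>n$, then
\begin{equation}\label{right}
\p_n(\hx)=(x-n+1-z')_n(x+2\epsilon+z')_n\sum_{k=0}^n\frac{(z')_k(z'+b)_k}{k!\,(\Sigma)_k}\prod_{i=0}^{k-1}\frac{(n-i)(n+i+\Sigma+a)}{(x-i-z')(x+i+z'+2\epsilon)}.
\end{equation}
If $x<n$, then
\begin{multline}\label{left}
\p_n(\hx)=(-1)^{n-x}\,\frac{(z)_n(a+1)_n(b+1)_x(z')_{n-x}(n+z'+2\epsilon)_x}{(\Sigma)_n(a+1)_x}\\
\times\sum_{k=0}^x\frac{(1-z)_k(z'+b)_k}{k!\,(b+1)_k}\prod_{i=0}^{k-1}\frac{(x-i)(x+i+2\epsilon)}{(n-i-1+z)(n+i+z'+2\epsilon)}.
\end{multline}
\end{lem}

\begin{proof}
For $x>n$, the sum \eqref{poly} is
\[
\p_n(\hx)=\phi_n(\hx)\,\FF{-n,\ z',\ -n-a,\ z}{\Sigma,\ x-n+1,\ 1-x-n-2\epsilon}.
\]
For $x<n$, only the terms with $n-m\leq x$ are nonzero. Summing them in the opposite order gives
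\[
\p_n(\hx)=(-1)^n\frac{(z)_n(z')_n(a+1)_n}{(\Sigma)_n}\,\FF{-x,\ x+2\epsilon,\ -n,\ 1-n-\Sigma}{1-n-z,\ a+1,\ 1-n-z'}.
\]
Apply \eqref{whipple} to each series, with the parameters in the order displayed. In the second case, simplify the prefactor using $(z')_n=(-1)^x(z')_{n-x}(1-n-z')_x$.
\end{proof}

\section{Correlation kernel of $\LL^{(N)}$}\label{sec:ker}

Now let $(z,z')$ be any admissible pair and $N\geq2$. Let $C_N(u,v)$ be the reproducing kernel of the polynomials of degree less than $N$, for the weight $w_N$ on the points $\hx$. The matrix
\[
\Pi_N(x,y)=\tau_N(x)\tau_N(y)\sqrt{w_N(x)w_N(y)}\;C_N(\hx,\hy)
\]
is an orthogonal projection in $\ell^2(\Zp)$. It is a correlation kernel of the orthogonal polynomial ensemble $\OO^{(N)}$, see \cite[Ch. 5]{Me}; the signs $\tau_N$ do not affect principal minors. By inclusion-exclusion (the complementation principle of \cite[A.3]{BOO}), $\LL^{(N)}$ is determinantal with kernel
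\begin{equation}\label{KN}
K_N(x,y)=\mathbf 1_{\{x=y<N\}}+\sigma_N(x)\,\Pi_N(x,y).
\end{equation}
Its two diagonal blocks are blocks of $\Pi_N$ and $1-\Pi_N$, hence positive semidefinite. So
\begin{equation}\label{psd}
|K_N(x,y)|^2\leq K_N(x,x)K_N(y,y)\qquad\text{if $x,y\geq N$ or $x,y<N$.}
\end{equation}

\subsection{A rank-one identity}

A star will indicate that $(a,b)$ is replaced by $(a+1,b+1)$. By \eqref{weight} and \eqref{shift},
\begin{equation}\label{twoweights}
w_N(x)=w_{N-1}(x\,|\,z+1,z'+1,a,b),\qquad(\hx-\hz)\,w_N(x)=w_{N-1}^*(x-1).
\end{equation}
Site $x-1$ of the starred lattice is located at $(x-1+\epsilon+1)^2=\hx$. The two parameter sets in \eqref{twoweights} have $\Sigma+2>1$ and $\Sigma+1>0$ in place of $\Sigma$. Hence Proposition \ref{orth} applies to both of the polynomials
\[
\p=\p_{N-1}(\,\cdot\,|\,z+1,z'+1,a,b),\qquad\p^*=\p_{N-1}(\,\cdot\,|\,z,z',a+1,b+1).
\]
They are monic of degree $N-1$, and orthogonal to polynomials of lower degree for the weights $w_N$ and $(\hx-\hz)w_N$, respectively. By \eqref{norm}, the squared norm of $\p$ is
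\begin{equation}\label{h}
h=\frac{\Gamma(N)\Gamma(N+a)}{\kappa\,\Gamma(N+\Sigma+1)\Gamma(N+\Sigma+a+1)}\sim\kappa^{-1}N^{-2\Sigma-2}.
\end{equation}
Put
\[
A_N(x)=\tau_N(x)\sqrt{w_N(x)}\,(\hx-\hz)\,\p^*(\hx),\qquad B_N(x)=\tau_N(x)\sqrt{w_N(x)}\,\p(\hx)/h.
\]

\begin{prop}\label{key}
For $x\neq y$,
\begin{equation}\label{CD}
K_N(x,y)=\sigma_N(x)\,\frac{A_N(x)B_N(y)-B_N(x)A_N(y)}{\hx-\hy}.
\end{equation}
For all $x,y\geq1$, including $x=y$,
\begin{equation}\label{step}
K_N(x,y)-\sqrt{\frac{\hy-\hz}{\hx-\hz}}\;K^*_{N-1}(x-1,y-1)=\sigma_N(x)\,\frac{A_N(x)B_N(y)}{\hx-\hz}.
\end{equation}
\end{prop}

\begin{proof}
Both formulas come from the identity
\begin{equation}\label{rankone}
C_N(u,v)=(v-\hz)\,C^*_{N-1}(u,v)+\p^*(u)\p(v)/h.
\end{equation}
To prove it, regard the right side as a polynomial in $v$, of degree less than $N$, and pair it with a polynomial $g$ using the weight $w_N$. If $\deg g\leq N-2$, the first term contributes $g(u)$ by \eqref{twoweights}, and the second contributes $0$. If $g=\p^*$, the first term contributes $0$ and the second contributes $\p^*(u)$. So the right side reproduces all polynomials of degree less than $N$, as required.

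The kernels $C_N$ and $C^*_{N-1}$ are symmetric. Substituting \eqref{rankone} into $(u-\hz)C_N(u,v)-(v-\hz)C_N(v,u)$ therefore gives
\[
(u-v)\,C_N(u,v)=\big[(u-\hz)\p^*(u)\p(v)-\p(u)(v-\hz)\p^*(v)\big]/h,
\]
which is \eqref{CD}. For \eqref{step}, evaluate \eqref{rankone} at $(\hx,\hy)$ and multiply by $\sigma_N(x)\tau_N(x)\tau_N(y)\sqrt{w_N(x)w_N(y)}$. The signs $\sigma,\tau$ and the indicator in \eqref{KN} are unchanged under $(N,x,y)\mapsto(N-1,x-1,y-1)$, so the two indicators cancel.
\end{proof}

\subsection{The first moment}

\begin{prop}\label{moment}
If $\Sigma>0$, then
\[
\sum_{x\geq0}|\hx-\widehat N|\,K_N(x,x)=\frac{N(N+a)\,zz'}{\Sigma}.
\]
\end{prop}

\begin{proof}
Since $\LL^{(N)}$ has equally many points in $\{x\geq N\}$ and $\{x<N\}$,
\[
\sum_{x\in\LL^{(N)}}|\hx-\widehat N|=\sum_{x\in\OO^{(N)}}\hx-\sum_{x<N}\hx.
\]
The right side is the coefficient of $u^{N-1}$ in $\phi_N(u)-\prod_{x\in\OO^{(N)}}(u-\hx)$. By Heine's formula \cite[Sec. 2.2]{Sz}, the expectation of this product is the monic orthogonal polynomial $\p_N(u\,|\,z,z',a,b)$. The coefficient of $u^{N-1}$ in $\phi_N-\p_N$ is read from the term $m=1$ of \eqref{poly}.
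\end{proof}

\section{The continuous point process $\PP$}\label{sec:P}

Let $\mathfrak P_k$ be the Jacobi polynomials for the weight $(1-u)^a(1+u)^b$ on $[-1,1]$. For $\lambda\in\GTp_N$, let $\Phi_\lambda(u_1,\ldots,u_N)$ be the multiple of $\det[\mathfrak P_{l_i}(u_j)]/\prod_{i<j}(u_i-u_j)$ that equals $1$ at $(1,\ldots,1)$. The expansion
\[
\Phi_\lambda(u_1,\ldots,u_{N-1},1)=\sum_{\mu\in\GTp_{N-1}}\Lambda^N_{N-1}(\lambda,\mu)\,\Phi_\mu(u_1,\ldots,u_{N-1})
\]
defines stochastic matrices $\Lambda^N_{N-1}$. A sequence of probability measures $M_N$ on $\GTp_N$ is \textit{coherent} if $M_N\Lambda^N_{N-1}=M_{N-1}$ for all $N$. Such a sequence determines a random path $(\lambda(N))_{N\geq1}$: the Markov chain with marginals $M_N$ and backward transition matrices $\Lambda^N_{N-1}$.

Let $\Omega_\infty$ be the set of triples $\omega=(\alpha;\beta;\delta)$ such that
\[
\alpha_1\geq\alpha_2\geq\cdots\geq0,\qquad1\geq\beta_1\geq\beta_2\geq\cdots\geq0,\qquad\gamma:=\delta-\sum_i(\alpha_i+\beta_i)\in[0,\infty),
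\]
and put
\[
\varphi_\omega(u)=e^{\gamma(u-1)}\prod_{i\geq1}\frac{1+\frac12\beta_i(2-\beta_i)(u-1)}{1-\frac12\alpha_i(2+\alpha_i)(u-1)}.
\]
The point $\omega$ can be recovered from $\varphi_\omega$: the poles give $\alpha$, the zeros give $\beta$, and the remaining factor gives $\gamma$.

\begin{thm}[{\cite[Thms. 1.4 and 5.2]{OkOl}}]\label{OO}
(i) The extreme coherent sequences are the sequences $\{M_N^\omega\}$, $\omega\in\Omega_\infty$, defined by $\sum_\lambda M_N^\omega(\lambda)\Phi_\lambda(u_1,\ldots,u_N)=\prod_j\varphi_\omega(u_j)$.

(ii) Let $\lambda(N)\in\GTp_N$, and suppose that $\Phi_{\lambda(N)}(u,1,\ldots,1)$ converges pointwise on $[-1,1]$ to a continuous function. Then the finite limits
\begin{equation}\label{VK}
\alpha_i=\lim\lambda_i(N)/N,\qquad\beta_i=\lim\lambda'_i(N)/N,\qquad\delta=\lim|\lambda(N)|/N
\end{equation}
exist, and the limit function is $\varphi_{(\alpha;\beta;\delta)}$.
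\end{thm}

Every coherent sequence is a mixture $\int M^\omega_N\,\pi(d\omega)$ for a unique probability measure $\pi$, its \textit{spectral measure} \cite[Thm. 9.2]{Ol}. The $z$-measures $P_N$ are coherent, see \cite{OlOs} and \cite[Sec. 6]{C1}.

\begin{df}
Let $\pi$ be the spectral measure of $\{P_N\}$, and let $\omega$ have law $\pi$. The process $\PP=\PP_{z,z',a,b}$ consists of those points $(1+\alpha_i)^2$ and $(1-\beta_i)^2$ that lie in $\X$. We denote by $\sqrt\PP$ the process formed by their square roots.
\end{df}

For the moment we count points with multiplicity; we shall see that there are no multiple points. The following lemma is the usual Vershik-Kerov ergodic argument.

\begin{lem}\label{coupling}
The processes $N^{-1}\LL^{(N)}$ and $\sqrt\PP$ can be realized on one probability space so that, for every $n$ and $g\in C_c(\X^n)$, almost surely
\[
Y_N:=\sum_{x_1,\ldots,x_n\in\LL^{(N)}}g(x_1/N,\ldots,x_n/N)\ \longrightarrow\ Y:=\sum_{s_1,\ldots,s_n\in\sqrt\PP}g(s_1,\ldots,s_n).
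\]
Both sums run over ordered tuples of distinct particles.
\end{lem}

\begin{proof}
Sample $\omega$ from $\pi$, and then sample the path $(\lambda(N))$ associated with $\{M_N^\omega\}$. The law of $\lambda(N)$ is $P_N$. Given $\omega$, the tail $\sigma$-algebra of the path is trivial, by extremality. The reverse martingale theorem then shows that, almost surely,
\[
(\Lambda^N_{N-1}\cdots\Lambda^2_1)(\lambda(N),k)\longrightarrow M_1^\omega(k)\qquad\text{for all }k\in\GTp_1=\Zp.
\]
By Scheff\'e's lemma this convergence holds in $\ell^1$. Since $a\geq b\geq-1/2$, we have $|\Phi_k|\leq1$ on $[-1,1]$ \cite[Thm. 7.32.1]{Sz}. Hence $\Phi_{\lambda(N)}(u,1,\ldots,1)\to\varphi_\omega(u)$, and Theorem \ref{OO} shows that \eqref{VK} holds with the coordinates of $\omega$.

Now use \eqref{frob}, noting that $\lambda_i,\lambda_i'<i$ for $i>d$. The $i$-th points of the two families in $N^{-1}\LL^{(N)}$ tend to $1+\alpha_i$ and $1-\beta_i$, and they are eventually present whenever these limits differ from $1$. Both families are monotone in $i$, and $\alpha_i,\beta_i\to0$. So only a bounded set of indices contributes to $Y_N$, and the claim follows.
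\end{proof}

\section{Main result: the correlation kernel of $\PP$}\label{sec:main}

\subsection{Statement of the main theorem}

For $\xi\in\X$ put
\[
\psi(\xi)=\begin{cases}\pi^{-2}\sin(\pi z)\sin(\pi z')\,\xi^{-b}(\xi-1)^{-z-z'},&\xi>1,\\ \xi^b(1-\xi)^{z+z'},&\xi<1,\end{cases}
\]
and, when $\Sigma\neq0$,
\[
f_{z,z',b}(\xi)=\sqrt{\psi(\xi)}\cdot\begin{cases}(1-1/\xi)^{z'}F(z',z'+b;\Sigma;1/\xi),&\xi>1,\\[4pt]
-\dfrac{\Gamma(\Sigma)}{\Gamma(z)\Gamma(z')\Gamma(b+1)}\,(1-\xi)^{-z}F(1-z,z'+b;b+1;\xi),&\xi<1.\end{cases}
\]
A shift of the indices of $f$ applies to $\psi$ and $\Sigma$ as well. For every admissible pair, the functions
\[
A(\xi)=\sqrt\xi\,f_{z,z',b+1}(\xi),\qquad B(\xi)=\kappa\,\sgn(\xi-1)\,f_{z+1,z'+1,b}(\xi)
\]
are well defined and smooth on $\X$.

\begin{thm}\label{main}
Let $a\geq b\geq-1/2$ and let $(z,z')$ be admissible.

(i) The process $\PP_{z,z',a,b}$ is determinantal. With respect to Lebesgue measure, it has the correlation kernel
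\begin{equation}\label{K}
K^\PP(\xi,\eta)=\sgn(\xi-1)\,\frac{A(\xi)B(\eta)-B(\xi)A(\eta)}{\xi-\eta},
\end{equation}
extended to the diagonal by L'H\^opital's rule.

(ii) If $\Sigma\neq0$ and $z-z'\notin\Z$, then
\[
K^\PP(\xi,\eta)=\frac1{\xi-\eta}\cdot\begin{cases}
\sqrt{\psi_{>1}(\xi)\psi_{>1}(\eta)}\,\big(R_{>1}(\xi)S_{>1}(\eta)-S_{>1}(\xi)R_{>1}(\eta)\big),&\xi,\eta>1,\\
\sqrt{\psi_{>1}(\xi)\psi_{<1}(\eta)}\,\big(R_{>1}(\xi)R_{<1}(\eta)-S_{>1}(\xi)S_{<1}(\eta)\big),&\xi>1>\eta,\\
\sqrt{\psi_{<1}(\xi)\psi_{>1}(\eta)}\,\big(R_{<1}(\xi)R_{>1}(\eta)-S_{<1}(\xi)S_{>1}(\eta)\big),&\xi<1<\eta,\\
\sqrt{\psi_{<1}(\xi)\psi_{<1}(\eta)}\,\big(R_{<1}(\xi)S_{<1}(\eta)-S_{<1}(\xi)R_{<1}(\eta)\big),&\xi,\eta<1,
\end{cases}
\]
where $\psi_{>1}=\psi/2$, $\psi_{<1}=2\psi$, and
\begin{align*}
R_{>1}(\xi)&=(1-1/\xi)^{z'}F(z',z'+b;\Sigma;1/\xi),\\
S_{>1}(\xi)&=2\kappa\,\xi^{-1}(1-1/\xi)^{z'}F(z'+1,z'+b+1;\Sigma+2;1/\xi),\\
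R_{<1}(\xi)&=-\frac{\sin\pi z}{\pi}\,\frac{\Gamma(z'-z)\Gamma(z+b+1)\Gamma(z+1)}{\Gamma(\Sigma+1)\,(1-\xi)^{z'}}\,F(-z',z+b+1;1+z-z';1-\xi)+\{z\leftrightarrow z'\},\\
S_{<1}(\xi)&=-\frac{\sin\pi z}{2\pi}\,\frac{\Gamma(z'-z)\Gamma(\Sigma)}{\Gamma(z')\Gamma(z'+b)\,(1-\xi)^{z'}}\,F(1-z',z+b;1+z-z';1-\xi)+\{z\leftrightarrow z'\}.
\end{align*}
For the remaining admissible pairs, $K^\PP$ is given by the analytic continuation in $(z,z')$ of the expressions that multiply the square roots.
\end{thm}

Part (ii) is a rewriting of \eqref{K} and is checked in the appendix. The rest of this section proves (i). We work with the kernel
\[
k(s,t)=2\sqrt{st}\,K^\PP(s^2,t^2),
\]
which is continuous on $\X\times\X$. Our aim is to show that it is a correlation kernel for $\sqrt\PP$.

\subsection{Limit of the kernel off the diagonal}

\begin{prop}\label{asym}
Let $\Sigma>0$. If $n\to\infty$ and $x/n\to s\in\X$, then
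\[
n^\Sigma\,\tau_n(x)\sqrt{\frac{w_n(x)}{2x}}\;\p_n(\hx)\longrightarrow f_{z,z',b}(s^2).
\]
\end{prop}

\begin{proof}
We use Lemma \ref{twoforms}. Let $m=\min(x,n)$ and $M=\max(x,n)$. In both \eqref{right} and \eqref{left}, the factors of the inner product have the form
\[
\frac{m-i}{M-i+c_1}\cdot\frac{m+i+c_2}{M+i+c_3},\qquad0\leq i<m,
\]
with constants $c_1,c_2,c_3$. For fixed $i$ this tends to $\min(s^2,s^{-2})$. For large $n$ and all $i$, the second fraction has modulus at most $1$, and the first has modulus at most $m/(M-|c_1|)$, which stays below some $\theta<1$. Gauss series converge absolutely at $\theta$. By dominated convergence, the sum in \eqref{right} tends to $F(z',z'+b;\Sigma;s^{-2})$ and the sum in \eqref{left} tends to $F(1-z,z'+b;b+1;s^2)$.

The prefactors are handled by \eqref{gamma}. For $s>1$, let $G=\Gamma(x+n+2\epsilon)/\Gamma(x-n+1)$. The reflection formula gives
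\[
\sqrt{\frac{w_n(x)}{2x}}=\frac{\sqrt{\sin\pi z\sin\pi z'}}{\pi}\;G^{-1}x^a(x^2-n^2)^{-(z+z')/2}\,(1+o(1)),
\]
and the prefactor in \eqref{right} is asymptotic to $G\,x^{-a-b-2z'}(x^2-n^2)^{z'}$. The product is $n^{-\Sigma}\sqrt{\psi(s^2)}\,(1-s^{-2})^{z'}(1+o(1))$.

For $s<1$, let $G=\Gamma(n-x)\Gamma(n+x+2\epsilon)$. Then
\[
\sqrt{\frac{w_n(x)}{2x}}\sim G^{-1}x^a(n^2-x^2)^{-(z+z')/2},
\]
and the prefactor in \eqref{left} is asymptotic to
\[
-\tau_n(x)\,\frac{\Gamma(\Sigma)}{\Gamma(z)\Gamma(z')\Gamma(b+1)}\;G\,n^{-2z'-2b}x^{b-a}(n^2-x^2)^{z'}.
\]
The powers combine to $n^{-\Sigma}s^b(1-s^2)^{(z'-z)/2}(1+o(1))$, and $s^b(1-s^2)^{(z'-z)/2}=\sqrt{\psi(s^2)}\,(1-s^2)^{-z}$.
\end{proof}

\begin{prop}\label{off}
Let $(z,z')$ be admissible, and let $x/N\to s\in\X$ and $y/N\to t\in\X$ as $N\to\infty$. Then
\begin{align}
NK_N(x,y)&\longrightarrow k(s,t)\qquad\text{if }s\neq t,\label{offlim}\\
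NK_N(x,x)-NK^*_{N-1}(x-1,x-1)&\longrightarrow k(s,s)-k^*(s,s).\label{difflim}
\end{align}
\end{prop}

\begin{proof}
Apply Proposition \ref{asym} with $n=N-1$ to the two weights in \eqref{twoweights}. We have $\tau_N(x)=\tau_{N-1}(x-1)$, and $\tau_N(x)=\sgn(s-1)\tau_{N-1}(x)$ for large $N$. Together with \eqref{h} and $\hx-\hz\sim N^2s^2$, this gives
\[
\frac{N^\Sigma A_N(x)}{\sqrt{2x}}\longrightarrow A(s^2),\qquad\frac{N^{-\Sigma}B_N(x)}{\sqrt{2x}}\longrightarrow B(s^2).
\]
Now \eqref{offlim} follows from \eqref{CD}. Moreover, $N$ times the right side of \eqref{step} tends to
\[
r(s,t)=2\sqrt{st}\,\sgn(s-1)\,A(s^2)B(t^2)/s^2,
\]
whether or not $s=t$. For $s\neq t$, the left side of \eqref{step} and \eqref{offlim} show that $r(s,t)=k(s,t)-(t/s)k^*(s,t)$. Both sides of this equality are continuous, so it also holds for $s=t$. Taking $y=x$ in \eqref{step} gives \eqref{difflim}.
\end{proof}

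The limits are continuous and the sequences $x,y$ are arbitrary. Hence the convergence in \eqref{offlim} and \eqref{difflim} is uniform on compact subsets of $\{(s,t)\in\X^2:s\neq t\}$ and of $\X$, respectively.

\subsection{Limit of the kernel on the diagonal}

Put $k_N(s,t)=NK_N(\lfloor Ns\rfloor,\lfloor Nt\rfloor)$.

\begin{prop}\label{diag}
For every compact interval $I\subset\X$, we have $\int_I|k_N(s,s)-k(s,s)|\,ds\to0$.
\end{prop}

\begin{proof}
Let the superscript $(m)$ indicate that $(a,b)$ is replaced by $(a+m,b+m)$. For fixed $m\geq 0$ and large $N$, set
\[
k_N^{(m)}(s,t)=NK^{(m)}_{N-m}(\lfloor Ns\rfloor-m,\lfloor Nt\rfloor-m).
\]
Applying \eqref{difflim} with the superscripts $0,1,\ldots,m-1$ and adding the results, we find that
\begin{equation}\label{tele}
\big(k_N(s,s)-k(s,s)\big)-\big(k_N^{(m)}(s,s)-k^{(m)}(s,s)\big)\longrightarrow0\qquad\text{uniformly on }I.
\end{equation}

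Let $m\geq1$, so that $\Sigma+m>0$. Site $x-m$ of the shifted lattice is located at $\hx$, so Proposition \ref{moment} reads
\[
\sum_{x\geq m}|\hx-\widehat N|\,K^{(m)}_{N-m}(x-m,x-m)=\frac{(N-m)(N+a)\,zz'}{\Sigma+m}.
\]
Choose a compact interval $J\subset\X$ with $I$ in its interior, and put $c=zz'/\min_{s\in J}|s^2-1|$. All terms of the sum are nonnegative, and $|\hx-\widehat N|\sim N^2|s^2-1|$ uniformly for $x=\lfloor Ns\rfloor$, $s\in J$. Hence
\begin{equation}\label{small}
\limsup_{N\to\infty}\int_Jk_N^{(m)}(s,s)\,ds\leq\frac c{\Sigma+m}.
\end{equation}

The limit kernel obeys the same bound. Indeed, for small $\eta>0$ and $s\in I$, inequality \eqref{psd} gives
\[
2\,|k_N^{(m)}(s,s+\eta)|\leq k_N^{(m)}(s,s)+k_N^{(m)}(s+\eta,s+\eta).
\]
Integrate over $I$, let $N\to\infty$ using \eqref{offlim} and \eqref{small}, and then let $\eta\to0$. The result is $\int_I|k^{(m)}(s,s)|\,ds\leq c/(\Sigma+m)$. Combining this with \eqref{tele} and \eqref{small}, we obtain
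\[
\limsup_{N\to\infty}\int_I|k_N(s,s)-k(s,s)|\,ds\leq\frac{2c}{\Sigma+m}.
\]
The left side does not depend on $m$, so it is zero.
\end{proof}

\subsection{Proof of the main theorem}

Let $I$ be the union of a compact interval in $(0,1)$ and a compact interval in $(1,\infty)$. If $s,t$ lie in different intervals, $k_N(s,t)$ is uniformly bounded by \eqref{offlim}. If they lie in the same interval, \eqref{psd} applies. So, for a constant $c$ and all large $N$,
\[
|k_N(s,t)|^2\leq\big(c+k_N(s,s)\big)\big(c+k_N(t,t)\big),\qquad s,t\in I,
\]
and consequently
\[
\Big|\det[k_N(s_i,s_j)]_{i,j=1}^n\Big|\leq n!\prod_{i=1}^n\big(c+k_N(s_i,s_i)\big).
\]
By Proposition \ref{diag} the right side converges in $L^1(I^n)$, so the determinants are uniformly integrable. By \eqref{offlim} and Proposition \ref{diag} they converge in measure. Vitali's theorem gives, for every $n$,
\begin{equation}\label{L1}
\det[k_N(s_i,s_j)]_{i,j=1}^n\longrightarrow\det[k(s_i,s_j)]_{i,j=1}^n\qquad\text{in }L^1(I^n).
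\end{equation}

Let $g\in C_c(\X^n)$, let $Y_N,Y$ be as in Lemma \ref{coupling}, and choose $I$ so that the support of $g$ lies in the interior of $I^n$. Since $K_N$ is a correlation kernel of $\LL^{(N)}$,
\[
\E Y_N=\int g\Big(\frac{\lfloor Ns_1\rfloor}N,\ldots,\frac{\lfloor Ns_n\rfloor}N\Big)\det[k_N(s_i,s_j)]\,ds_1\cdots ds_n\longrightarrow\int g\cdot\det[k(s_i,s_j)]\,ds_1\cdots ds_n.
\]
Also by \eqref{L1}, each factorial moment of the number of points of $N^{-1}\LL^{(N)}$ in a compact subset of $\X$ is bounded in $N$. Hence $\sup_N\E|Y_N|^2<\infty$, and Lemma \ref{coupling} implies $\E Y_N\to\E Y$.

Thus the $n$-th correlation function of $\sqrt\PP$ is $\det[k(s_i,s_j)]$. In particular the second correlation measure does not charge the diagonal, so there are no multiple points. Finally, the substitution $\xi_i=s_i^2$ turns $\det[k(s_i,s_j)]\prod ds_i$ into $\det[K^\PP(\xi_i,\xi_j)]\prod d\xi_i$. This proves Theorem \ref{main}(i). \qed

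\appendix

\section{The block form of the kernel}

We prove Theorem \ref{main}(ii). Unwinding the definitions gives, for $\xi>1$,
\[
\frac A{\sqrt\psi}=(1-1/\xi)^{z'}F(z',z'+b+1;\Sigma+1;1/\xi),\qquad\frac B{\sqrt\psi}=\frac{S_{>1}}2,
\]
and, for $\xi<1$,
\begin{align*}
\frac A{\sqrt\psi}&=-\frac{\Gamma(\Sigma+1)}{\Gamma(z)\Gamma(z')\Gamma(b+2)}\,\xi(1-\xi)^{-z}F(1-z,z'+b+1;b+2;\xi),\\
\frac B{\sqrt\psi}&=\frac{\Gamma(z+b+1)\Gamma(z'+b+1)}{\Gamma(\Sigma+1)\Gamma(b+1)}\,(1-\xi)^{-z}F(-z,z'+b+1;b+1;\xi).
\end{align*}
These four expressions are holomorphic in $(z,z')$ wherever $\Re\Sigma>-1$ and none of $z,z',z+b,z'+b$ is a negative integer. That domain contains all admissible pairs. The identities below hold throughout it, after division by $\sqrt\psi$, provided that $\Sigma\neq0$ and $z-z'\notin\Z$. So the statement about analytic continuation will follow from them.

Write $f=f_{z,z',b}$. Comparison of Taylor coefficients gives the contiguous relations
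\begin{align*}
F(z',z'+b+1;\Sigma+1;y)-F(z',z'+b;\Sigma;y)&=\frac{zz'\,y}{\Sigma(\Sigma+1)}\,F(z'+1,z'+b+1;\Sigma+2;y),\\
F(1-z,z'+b;b+1;y)-F(-z,z'+b+1;b+1;y)&=\frac{\Sigma\,y}{b+1}\,F(1-z,z'+b+1;b+2;y).
\end{align*}
The first with $y=1/\xi$ and the second with $y=\xi$ show that, on all of $\X$,
\[
A=f+\frac{zz'}{\Sigma(\Sigma+1)\kappa}\,B.
\]
Hence $A$ may be replaced by $f$ in \eqref{K}.

Gauss's connection formula between the points $0$ and $1$ \cite[1.4(1)]{B} gives
\[
\frac{F(1-z,z'+b;b+1;\xi)}{\Gamma(b+1)\,(1-\xi)^z}=\frac{\Gamma(z'-z)}{\Gamma(1-z)\Gamma(z'+b)}\,\frac{F(1-z',z+b;1+z-z';1-\xi)}{(1-\xi)^{z'}}+\{z\leftrightarrow z'\}.
\]
With the reflection formula, this says that $f=2\sqrt\psi\,S_{<1}$ on $(0,1)$. The same identity for $(z+1,z'+1)$ says that $B=\sqrt\psi\,R_{<1}$ on $(0,1)$. Altogether,
\[
\big(f/\sqrt2,\ \sqrt2\,B\big)=\begin{cases}\sqrt{\psi_{>1}}\;(R_{>1},\,S_{>1})&\text{on }(1,\infty),\\ \sqrt{\psi_{<1}}\;(S_{<1},\,R_{<1})&\text{on }(0,1).\end{cases}
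\]
Substituting this into \eqref{K} yields the four blocks. \qed

\end{document}
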